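\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\title{Subpolygons in Conway-Coxeter friezes via Farey series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frieze pattern, frieze with coefficients, Ptolemy relation, Farey series}

\begin{document}

\begin{abstract}
A frieze with coefficients is a labelling of the edges and diagonals of a polygon which obeys the Ptolemy relations. Cuntz and Holm characterized, by two arithmetic conditions, the friezes with coefficients that can be cut out of a Conway-Coxeter frieze. We give a short, self-contained proof of their theorem. From an $n$-gon satisfying the two conditions we write down $n$ reduced fractions whose cross differences are the given labels. Any Farey series containing these fractions is then a Conway-Coxeter frieze containing the $n$-gon.
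\end{abstract}

\maketitle

\section{Introduction}

Coxeter's frieze patterns \cite{Cox71} are arrays of numbers, bounded by rows of $1$'s, in which adjacent entries obey a determinant rule. Those with positive integer entries correspond to triangulated polygons \cite{CC73}. They can be regarded as labellings of the edges and diagonals of a polygon which satisfy the Ptolemy relations and give every edge the label $1$. Dropping the requirement on the edges leads to friezes with coefficients, proposed by Propp \cite{Propp} and developed by Cuntz, Holm and J{\o}rgensen \cite{CHJ}.

Restricting a Conway-Coxeter frieze to some of its vertices produces a frieze with coefficients, and one may ask which ones arise in this way. Triangles were settled in \cite[Theorem 5.12]{CHJ}, and the general case by Cuntz and Holm \cite{CH}. The purpose of this note is to give a simpler proof of their result.

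\begin{Theorem*}[Cuntz--Holm]
A frieze with coefficients $\mathcal{C}$ on an $n$-gon, with positive integer labels, is a subpolygon of a Conway-Coxeter frieze if and only if it has the following two properties.
\begin{enumerate}
\item The labels $a,b,c$ of each triangle of $\mathcal{C}$ satisfy $\gcd(a,b)=\gcd(b,c)=\gcd(a,c)$.
\item For no prime $p<n$ does $\mathcal{C}$ have a $(p+1)$-subpolygon whose edges and diagonals all carry labels of the same positive $p$-valuation.
\end{enumerate}
\end{Theorem*}

The Conway-Coxeter frieze produced by our proof is always the frieze $\mathcal{F}_N$ of a Farey series. The corollary stated in \cite{CH} also follows, in an explicit form.

\begin{Corollary*}
If $\mathcal{C}$ has property \textup{(1)} and $g$ is the greatest common divisor of all its labels, then $\mathcal{C}$ is a subpolygon of $g\cdot\mathcal{F}_N$ for all large $N$.
\end{Corollary*}

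The proof in \cite{CH} adds one vertex at a time. Each step solves congruences modulo prime powers, after which the Ptolemy relations and both conditions have to be verified for the larger polygon. Necessity requires a further induction on valuations. Cuntz \cite{C23} later recovered the theorem from results on Grassmannians of arbitrary rank, using representations of arithmetic matroids. In particular, \cite[Theorem 3.7]{C23} realizes the labels as determinants of integer vectors. (We describe \cite{C23} from memory and from the account in \cite[Remark 3.3]{C26}, so some steps below may have closer counterparts there than we indicate.) \"Ozt\"urk \cite{Oz} determined which integers occur as the pairwise intersection numbers of simple closed curves on a torus, that is, as the determinants of primitive vectors in $\mathbb{Z}^2$. His second arithmetic condition has a different form, and his proof passes through the cases of three and four curves, with case distinctions on valuations.

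We owe several ideas to earlier work. Primitive vectors are used in \cite{C23,Oz}. Avoiding forbidden residues and then applying the Chinese Remainder Theorem occurs in \cite{CH}, and, for a one-parameter family of vectors as here, in \cite{Oz}. That Farey series give friezes was observed by Coxeter \cite{Cox71}; see also \cite{MOT}.

The simplification comes from two choices. First, we divide by $g$ and apply B\'ezout's identity to all the labels at one vertex. This gives integer coordinates by a single formula, which serves both directions of the theorem and leaves only congruences modulo primes. Second, we add all missing vertices at once by passing to a Farey series, so that nothing has to be verified again. The proof uses no induction, no case distinction and no normal forms of matrices. It quotes only B\'ezout's identity, the Chinese Remainder Theorem and Pick's formula.

Sections \ref{sec:def} and \ref{sec:farey} each contain one lemma. The two directions of the theorem are proved in Section \ref{sec:proof}, and Section \ref{sec:example} applies the construction to an example from \cite{CH}.

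\section{Friezes with coefficients}\label{sec:def}

We work with polygons throughout; the translation to infinite arrays can be found in \cite{CHJ}. The vertices of an $n$-gon, $n\ge3$, are numbered $0,1,\ldots,n-1$ in cyclic order, starting at any vertex we like. We write $\nu_p$ for the $p$-valuation.

\begin{Definition}
A \emph{frieze with coefficients} (over the positive integers) on an $n$-gon is a family of positive integers $c_{i,j}$, $0\le i<j<n$, called \emph{labels}, which satisfy the Ptolemy relations
\begin{equation}\label{eq:ptolemy}
c_{i,j}c_{k,\ell}-c_{i,k}c_{j,\ell}+c_{i,\ell}c_{j,k}=0
\end{equation}
for $i<j<k<\ell$. It is a \emph{Conway-Coxeter frieze} if all $n$ edges have label $1$. A \emph{subpolygon} is the restriction to a set of at least three vertices, taken in their cyclic order.
\end{Definition}

Put $c_{i,i}=0$ and $c_{j,i}=-c_{i,j}$. The left hand side of \eqref{eq:ptolemy} then changes sign whenever two of its four indices are interchanged. Hence \eqref{eq:ptolemy} holds for all $i,j,k,\ell$, distinct or not and in any order.

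\begin{Lemma}\label{lem:coord}
Let $(c_{i,j})$ be a frieze with coefficients such that, at each vertex, the labels ending there have greatest common divisor $1$. Put $y_j=c_{0,j}$. Then there are integers $x_j$ with $x_0=1$ such that, for all $i,j$,
\[
c_{i,j}=x_iy_j-x_jy_i\qquad\text{and}\qquad \gcd(x_j,y_j)=1.
\]
\end{Lemma}

\begin{proof}
Choose integers $\lambda_k$ with $\sum_k\lambda_kc_{0,k}=1$ and set $x_j=\sum_k\lambda_kc_{j,k}$, so that $x_0=1$. Relation \eqref{eq:ptolemy} for the indices $0,i,j,k$ reads
\[
c_{0,k}\,c_{i,j}=c_{i,k}\,y_j-c_{j,k}\,y_i .
\]
Multiplying by $\lambda_k$ and summing over $k$ gives $c_{i,j}=x_iy_j-x_jy_i$. Consequently $\gcd(x_j,y_j)$ divides every label at $j$, so it equals $1$.
\end{proof}

\section{$n$-gons in Farey friezes}\label{sec:farey}

For $N\ge2$, the \emph{Farey series} of order $N$ is the increasing list of all reduced fractions in $[0,1]$ with denominator at most $N$. Take these fractions as the vertices of a polygon, and give the segment joining $\frac ab<\frac{a'}{b'}$ the label $ba'-b'a$. We call this labelling the \emph{Farey frieze} $\mathcal{F}_N$. The next lemma is classical (see \cite{Cox71} and \cite[Theorem 28]{HW}), and we include the usual proof.

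\begin{Lemma}\label{lem:farey}
$\mathcal{F}_N$ is a Conway-Coxeter frieze.
\end{Lemma}

\begin{proof}
The labels are positive integers. They satisfy \eqref{eq:ptolemy}, since this is an identity for the $2\times2$-minors of any $2\times4$-matrix. The edge joining $\frac01$ and $\frac11$ has label $1$.

Every other edge joins consecutive fractions $\frac ab<\frac{a'}{b'}$. Consider the closed triangle with corners $(0,0)$, $(b,a)$, $(b',a')$. A nonzero lattice point $(x,y)$ in it has $0<x\le N$ and $\frac ab\le\frac yx\le\frac{a'}{b'}$, so $\frac yx$ equals $\frac ab$ or $\frac{a'}{b'}$. These fractions are reduced, so $(x,y)$ is a corner. By Pick's formula, a lattice triangle containing no lattice points besides its corners has area $\frac12$. Thus $ba'-b'a=1$.
\end{proof}

We prove the theorem of Cuntz and Holm in the following form.

\begin{Theorem}\label{thm:main}
For a frieze with coefficients $\mathcal{C}$ on an $n$-gon over the positive integers, the following are equivalent.
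\begin{enumerate}
\item[(a)] $\mathcal{C}$ is a subpolygon of a Conway-Coxeter frieze.
\item[(b)] $\mathcal{C}$ has the properties \textup{(1)} and \textup{(2)} stated in the introduction.
\item[(c)] $\mathcal{C}$ is a subpolygon of $\mathcal{F}_N$ for all large $N$.
\end{enumerate}
\end{Theorem}

\section{Proof of the main theorem}\label{sec:proof}

Lemma \ref{lem:farey} shows that (c) implies (a). The other two implications are treated in turn.

\subsection{Necessity}

We show that (a) implies (b). Both properties pass to subpolygons, so it is enough to prove them for a Conway-Coxeter frieze $(c_{i,j})$. Each vertex lies on an edge with label $1$. Hence Lemma \ref{lem:coord} applies, whichever vertex is numbered $0$.

For (1), take a triangle with corners $0,i,j$. A common divisor of $c_{0,i}=y_i$ and $c_{0,j}=y_j$ divides $c_{i,j}=x_iy_j-x_jy_i$. Any corner can play the role of $0$, so the greatest common divisor of any two of the labels is that of all three.

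For (2), suppose that all labels of a $(p+1)$-subpolygon have $p$-valuation $m\ge1$. Let $0$ be one of its vertices and let $J$ be the set of the other $p$. For $j\in J$ we have $y_j=p^mz_j$ with $p\nmid z_j$, and $p\nmid x_j$ because $\gcd(x_j,y_j)=1$. For distinct $i,j\in J$,
\[
x_iz_j-x_jz_i=c_{i,j}/p^m\not\equiv0\pmod p .
\]
So the $x_jz_j^{-1}$, $j\in J$, are $p$ distinct nonzero residues modulo $p$, which is impossible. \qed

\subsection{Sufficiency}\label{sec:suff}

We show that (b) implies (c). Let $g$ be the greatest common divisor of all labels of $\mathcal{C}=(c_{i,j})$. A common divisor of the labels at a vertex $j$ divides every other label $c_{k,\ell}$, by (1) for the triangle with corners $j,k,\ell$. It therefore divides $g$. Thus Lemma \ref{lem:coord} applies to the frieze with coefficients $(c_{i,j}/g)$, and we obtain
\begin{equation}\label{eq:coord}
c_{i,j}/g=x_iy_j-x_jy_i,\qquad y_j=c_{0,j}/g,\qquad x_0=1,\qquad\gcd(x_j,y_j)=1 .
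\end{equation}

\smallskip
\noindent\emph{Claim.} For each prime $p\mid g$ there is an integer $t$ such that $p$ divides none of the numbers $x_j+ty_j$.

\smallskip
\noindent\emph{Proof of the claim.} Otherwise, for each $t\in\{1,\ldots,p\}$ there is a vertex $j_t$ with $x_{j_t}\equiv-ty_{j_t}\pmod p$. Here $p\nmid y_{j_t}$, because $\gcd(x_{j_t},y_{j_t})=1$. For $s\ne t$, Equation \eqref{eq:coord} gives
\[
c_{0,j_t}/g=y_{j_t}\not\equiv0\qquad\text{and}\qquad
c_{j_s,j_t}/g\equiv(t-s)\,y_{j_s}y_{j_t}\not\equiv0\pmod p .
\]
So the vertices $0,j_1,\ldots,j_p$ are distinct, whence $p<n$, and all labels between them have $p$-valuation $\nu_p(g)\ge1$. This contradicts (2) and proves the claim.

\smallskip
By the Chinese Remainder Theorem, one integer $t$ works for all primes dividing $g$. Put
\[
a_j=gy_j=c_{0,j},\qquad b_j=x_j+ty_j .
\]
Then $b_j$ is coprime to $g$ and to $y_j$, hence to $a_j$. We have $(a_0,b_0)=(0,1)$, and $y_j>0$ for $j\ge1$. After adding a large multiple of $g$ to $t$, we may therefore assume that $b_j\ge a_j$ for all $j$. Now each $a_j/b_j$ is a reduced fraction in $[0,1]$, and by \eqref{eq:coord}
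\begin{equation}\label{eq:frac}
b_ia_j-b_ja_i=c_{i,j} .
\end{equation}
Since $c_{i,j}>0$ for $i<j$, the fractions increase with $j$. For $N\ge\max_jb_j$ they are vertices of $\mathcal{F}_N$, and \eqref{eq:frac} says that the subpolygon they span is $\mathcal{C}$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{Remark}
Property (2) was needed only for primes dividing $g$. If $\mathcal{C}$ has property (1), then so does $(c_{i,j}/g)$, whose labels have greatest common divisor $1$. The argument therefore embeds $(c_{i,j}/g)$ in $\mathcal{F}_N$ for all large $N$. This proves the corollary in the introduction.
\end{Remark}

\begin{Remark}
If $M$ is the largest label of $\mathcal{C}$, then any $N\ge3M$ will do in (c). Indeed, adding $g$ to $t$ replaces $b_j$ by $b_j+a_j$, so we can choose $t$ in its class modulo $g$ with $a_{n-1}\le b_{n-1}<2a_{n-1}$. By \eqref{eq:frac} we have $b_j=(b_{n-1}a_j+c_{j,n-1})/a_{n-1}$, and hence $a_j\le b_j\le3M$ for all $j$.
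\end{Remark}

\section{A worked example}\label{sec:example}

The square treated in \cite[Section 5]{CH} has labels
\[
c_{0,1}=2,\quad c_{1,2}=4,\quad c_{2,3}=2,\quad c_{0,3}=12,\quad c_{0,2}=26,\quad c_{1,3}=2 .
\]
Here $g=2$ and $(y_j)=(0,1,13,6)$. As $y_1=1$, we may take $\lambda_1=1$ and all other $\lambda_k=0$ in the proof of Lemma \ref{lem:coord}. This gives $(x_j)=(1,0,-2,-1)$. The numbers $x_j+ty_j$ are
\[
1,\quad t,\quad 13t-2,\quad 6t-1,
\]
and they are all odd when $t$ is odd. With $t=3$ we find the square in $\mathcal{F}_{37}$, at the vertices
\[
\frac01<\frac23<\frac{26}{37}<\frac{12}{17}.
\]

The Farey frieze is usually much larger than necessary. In this example the ten fractions
\[
\mathbf{\frac01},\ \ \frac12,\ \ \mathbf{\frac23},\ \ \frac7{10},\ \ \mathbf{\frac{26}{37}},\ \ \frac{19}{27},\ \ \mathbf{\frac{12}{17}},\ \ \frac57,\ \ \frac34,\ \ \frac11
\]
already span a subpolygon all of whose edges have label $1$. It is the decagon obtained in \cite{CH} by successive extensions.

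For comparison, take Grobe's square \cite[Example 3.3]{CH}, in which $c_{1,3}=6$ and all other labels are $3$. Then $g=3$, and the same choice of the $\lambda_k$ leads to the numbers $1$, $t$, $t-1$, $t-2$. One of them is divisible by $3$ for every $t$, which reflects the failure of property (2) at $p=3$.

\end{document}
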